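\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\Res}{\mathop{\rm Res}}

\begin{document}

\begin{center}
{\bf\Large Calabi--Yau Singularities of Arbitrary Dimension\\[2mm]
and Mock Modular Forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The elliptic genus of an ALE space is known to be a contour integral of
the elliptic genus of $\cN=4$ Liouville theory. We prove a formula of this
kind for the Gepner-like orbifold of every isolated weighted homogeneous
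Calabi--Yau hypersurface singularity, in any complex dimension $d$. We then
determine when the holomorphic anomaly is present. It never vanishes for
even $d$, and it always vanishes for $d=3$. For odd $d\geq5$ we reduce the
question to a finite test and show that both answers occur in each
dimension. In particular, the singularities $\sum_i x_i^{n_i}=0$ with an
even number of variables and $\sum_i 1/n_i-\prod_i 1/n_i=1$ have
holomorphic weak Jacobi forms as elliptic genera, in spite of their
continuous spectrum.
\end{abstract}

\section{Introduction and Summary}

The continuous spectrum of the $SL(2)/U(1)$ supercoset makes its elliptic
genus non-holomorphic in $\tau$. The path integral gives Zwegers'
completion $\hf^{(M)}$ of an Appell--Lerch sum \cite{Zw,Tr,ESNH}, and this
function can be written as a Gaussian lattice sum \cite{ESP}. The main
application in Sugawara's review \cite{Su}, based on \cite{ESN4}, concerns
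the ALE space of type $A_{N-1}$:
\begin{equation}
\cZ_{A_{N-1}}(\tau,z)=\frac{N-1}{12}\,\phi_{0,1}(\tau,z)
+\frac{\theta_1(\tau,z)^2}{\eta(\tau)^6}\,\hH^{(N)}(\tau).
\label{ALE}
\end{equation}
The weight 2 form $\hH^{(N)}$ is a contour integral of the elliptic genus
of $\cN=4$ Liouville theory at level $N-1$. All ADE surface singularities,
and their relation to umbral moonshine, are treated in \cite{CH,HMN}.

Less is known in higher dimensions. Eguchi and Sugawara \cite{ESBH} computed
the holomorphic parts in several examples. They conjectured that the genus
of a non-compact threefold is
$\frac{\chi}{2}\theta_1(\tau,2z)/\theta_1(\tau,z)$, and Zhou \cite{Zh}
proved a version of this for averaged equivariant genera of toric
threefolds. Ashok and Troost wrote the completed genera of non-compact
Gepner models as orbifold sums and verified mirror symmetry for them
\cite{AT}; see also \cite{AT24}. To our knowledge, no analogue of
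(\ref{ALE}) for general singularities has been given, nor has it been
decided which of them have an anomaly.

We consider any weighted homogeneous polynomial $W(x_0,\dots,x_d)$,
$d\geq2$, with an isolated critical point at the origin. It has integer
weights $0<w_i<N$ and degree $N$, and we assume
\begin{equation}
K:=\sum_i w_i-N>0 .
\end{equation}
We set
\[
r_i:=\frac{w_i}{N},\qquad \ka:=\frac KN,\qquad M:=NK,\qquad
\mu:=\prod_i\Bigl(\frac1{r_i}-1\Bigr),
\]
so that $\mu$ is the Milnor number. String theory on the $d$-fold
singularity $W=0$ is described by the $\bz_N$-orbifold of the
Landau--Ginzburg (LG) model of $W$ times $SL(2)/U(1)$ at level $k=1/\ka$
\cite{OV,GKP}. Its elliptic genus $\cZ_W$ is the orbifold sum (\ref{def})
below, which for $A_{N-1}$ is the one used in \cite{Su}. We take this sum
as the definition and derive everything else from it.

The results are the following.

\medskip\noindent
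{\bf 1.} In section 2 we prove that, for every $W$, the genus $\cZ_W$ is a
contour integral of the $\cN=4$ Liouville genus at level $NK-1$ against an
explicit quotient of theta functions. This is formula (\ref{duality}), and
it contains (\ref{ALE}) as a special case. We also attach to every $W$ an
explicit weight 2 form $\hH_W$, which together with $\mu$ determines
$\cZ_W$ completely for $d=2$ and $d=5$.

\medskip\noindent
{\bf 2.} In section 3 we establish the following statements on the anomaly.
\begin{itemize}
\item[(a)] If $d$ is even, $\cZ_W$ is never holomorphic in $\tau$. Neither
is a finite sum of such genera of the same dimension.
\item[(b)] If $d=3$, then
$\cZ_W=\frac{\mu}{2}\,\theta_1(\tau,2z)/\theta_1(\tau,z)$ for every $W$.
This is the form conjectured in \cite{ESBH}, with $\chi$ the Witten index
$\mu$.
\item[(c)] If $d\geq5$ is odd, holomorphy is equivalent to a finite test on
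the states of energy at most $(2d-7)/24$. The test fails whenever $k\leq1$
and whenever $W$ is homogeneous.
\item[(d)] If $d$ is odd and $W=\sum_ix_i^{n_i}$ with
$\sum_i 1/n_i-\prod_i1/n_i=1$, then $\cZ_W$ is a holomorphic weak Jacobi
form. Such exponents exist for every $d$.
\end{itemize}

Conventions and the few facts quoted from the literature are collected in
Appendix A. We write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $y=e(z)$ and
$\La=\bz\tau+\bz$. A lattice point is always $\la=a\tau+b$, and
\begin{equation}
\vt(z):=\frac{\theta_1(\tau,z)}{2\pi\eta(\tau)^3},\qquad
F(u):=-2\pi i\,\hf^{(M)}(\tau,u).
\end{equation}

\section{Elliptic Genus of Calabi--Yau Singularities and $\cN=4$
Liouville Theory}

\subsection{The Gepner-like Orbifold}

Let $h(t)$ be the dimension of the degree $t$ part of the chiral ring
$\bc[x]/(\partial W)$. One has \cite{MO}
\begin{equation}
\sum_t h(t)\xi^t=\prod_i\frac{1-\xi^{N-w_i}}{1-\xi^{w_i}},\qquad
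h(t)=h\bigl((d-1)N-2K-t\bigr).
\label{Poincare}
\end{equation}
The LG model has $\hat c=d-1-2\ka$, and its elliptic genus is
\cite{Wi,KYY}
\begin{equation}
L(z)=\prod_i\frac{\vt((1-r_i)z)}{\vt(r_iz)}
=y^{\ka-\frac{d-1}2}\sum_th(t)\,y^{t/N}+O(q).
\label{LG}
\end{equation}
It is even in $z$, and $L(0)=\mu$. It is also entire. Indeed, if $z/N$ has
order $n$ in $\bc/\La$, the order of vanishing of $L$ at $z$ equals that of
the polynomial (\ref{Poincare}) at a primitive $n$-th root of unity.

For an integer $n$, the signed spectral flows
\begin{equation}
T^{(n)}_\la g(z):=(-1)^{n(a+b)}q^{na^2/2}y^{na}\,g(z+\la)
\end{equation}
define an action of $\La$. They satisfy
$T^{(n+1)}_\la[\vt g]=\vt\,T^{(n)}_\la g$. Applying (\ref{quasi}) to the
numerator of (\ref{LG}) and using $\sum_ir_i=1+\ka$, we obtain for any $g$
\begin{align}
T^{(d-1)}_\la[Lg](z)&=L_\la(z)\,q^{\ka a^2}y^{2\ka a}e(\ka ab)\,g(z+\la),
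\label{flow}\\
L_\la(z)&:=\prod_i y^{-ar_i}\,
\frac{\vt\bigl(z-r_i(z+\la)\bigr)}{\vt\bigl(r_i(z+\la)\bigr)} .
\label{Lla}
\end{align}
The $i$-th factor of (\ref{Lla}) depends only on $r_i\la$ modulo $\La$.
Hence $L_\la$ depends only on $\la$ modulo $N\La$.

We say that $f(u)$ has index $M$ if $f(u+\la)=q^{-Ma^2}e(-2Mau)f(u)$. By
(\ref{flow}), $L(z)f(z/N)$ is then invariant under $T^{(d-1)}_\la$ for
$\la\in N\La$, so we may define
\begin{equation}
\cP[f](z):=\frac1N\sum_{\la\in\La/N\La}
T^{(d-1)}_\la\bigl[L(z)\,f(z/N)\bigr].
\end{equation}
The vector-like $SL(2)/U(1)$ model has elliptic genus $\vt(z)F(z/N)$
\cite{Su}. The genus of the orbifold is therefore
\begin{equation}
\cZ_W(\tau,z):=\vt(z)\,\cP[F](z).
\label{def}
\end{equation}
It is invariant under $T^{(d)}_\la$. It is entire in $z$, because $\vt(z)$
cancels the simple poles of $F$. It is even, because
$\cP[f](-z)=\cP[f(-\,\cdot)](z)$ and $F$ is odd. Only $\la=0$ contributes
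at $z=0$, which gives $\cZ_W(\tau,0)=\mu$.

\subsection{The Contour Integral Formula}

Choose any $m\in\{0,w_0,\dots,w_d\}$ and introduce the kernel
\begin{equation}
\cK_m(z,u):=\frac{\vt(Nu)}{\vt(z-Nu)}
\prod_i\frac{\vt(z-w_iu)}{\vt(w_iu)}\;\cdot\;
\frac{\vt(z-(m-K)u)\,\vt((N-m)u)}{\vt(z-mu)\,\vt((N+K-m)u)} .
\label{kernel}
\end{equation}
Let $\Sigma_m\subset\bc/\La$ be the finite set of points annihilated by at
least one of the integers $w_0,\dots,w_d,\,N+K-m$. We claim that, for every
meromorphic $f$ of index $M$ with poles only on $\La$ and for generic $z$,
\begin{equation}
\vt(z)\,\cP[f](z)=\sum_{u_0\in\Sigma_m}\Res_{u=u_0}\cK_m(z,u)f(u).
\label{residue}
\end{equation}

The proof follows the residue argument for the compact LG/Calabi--Yau
correspondence \cite{KM,MZ,BEHT}. The new ingredient is the last fraction
in (\ref{kernel}). It equals $1$ at $z=Nu$, and it makes $\cK_mf$ elliptic
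in $u$ although $K\neq0$.

Write $\cK_m=\prod\vt(\epsilon z+nu)^{\pm1}$ with $\epsilon\in\{0,1\}$ and
$n\in\bz$. There are equally many factors upstairs and downstairs. The last
fraction contributes $2Kzu-2Mu^2$ to the sum $\sum\pm(\epsilon z+nu)^2$,
and the other factors contribute $dz^2-2Kzu$. Thus
\begin{equation}
\sum\pm(\epsilon z+nu)^2=dz^2-2Mu^2 .
\label{quadratic}
\end{equation}
In particular $\sum\pm n$ is even and $\sum\pm\epsilon=d$. It follows from
(\ref{quasi}) that $\cK_m$ has index $-M$ in $u$ and is invariant under
$T^{(d)}_\la$ in $z$. So $\cK_mf$ is an elliptic function of $u$.

The factor $\vt(z-mu)$ is either independent of $u$ or cancelled by the
numerator. The poles outside $\Sigma_m$ are therefore at the $N^2$ points
$u=(z+\la)/N$. For $\la=0$ the residue is
\[
-\frac1N\,\vt(z)L(z)f(z/N).
\]
Since $\cK_m$ is invariant under $T^{(d)}_\la$, the residue at
$(z+\la)/N$ is obtained from this one by applying $T^{(d)}_\la$. These
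residues add up to $-\vt\,\cP[f]$. The sum of all residues vanishes, which
proves (\ref{residue}).

The $\cN=4$ Liouville genus at level $M-1$ is
$\cZ^{(M)}_{\cN=4}(\tau,u)=2\vt(u)^2F(u)/\vt(2u)$ \cite{ESN4,Su}. Taking
$f=F$ we arrive at the duality formula
\begin{equation}
\boxed{\;\cZ_W(\tau,z)=\sum_{u_0\in\Sigma_m}\Res_{u=u_0}
\left[\cK_m(z,u)\,\frac{\vt(2u)}{2\vt(u)^2}\,
\cZ^{(NK)}_{\cN=4}(\tau,u)\right].\;}
\label{duality}
\end{equation}
All the non-holomorphic dependence is carried by finitely many Laurent
coefficients of $F$ at torsion points, and these points do not depend on
$z$. By (\ref{quadratic}), $\cK_m$ is modular of weight $0$, while
$F(u)\,du$ has weight $0$ and index $M$. Hence $\cZ_W$ transforms as a
Jacobi form of weight $0$ and index $d/2$.

\medskip
Let us evaluate some cases. When $w_0=K$, the choice $m=K$ gives
\begin{equation}
\cK_K=\frac{\vt(z)\,\vt((N-K)u)}{\vt(z-Nu)\,\vt(Ku)}
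\prod_{i\geq1}\frac{\vt(z-w_iu)}{\vt(w_iu)} .
\label{KK}
\end{equation}
By (\ref{quadratic}), we may replace every $\vt$ in $\cK_m/\vt(z)^d$ by the
Weierstrass $\sigma$-function at the cost of a factor $e^{MG_2u^2}$. We
therefore expand
\begin{equation}
e^{MG_2u^2}F(u)=\frac1u\bigl(1+A_2u^2+A_4u^4+\cdots\bigr).
\end{equation}
Here $A_2=4\pi^2\hH^{(M)}$, as one sees by comparing (\ref{Flattice}) with
(\ref{HN}).

For $W=x_0^N+x_1x_2$, with weights $(1,1,N-1)$, the only fixed pole of
(\ref{KK}) is $u=0$. We find
\[
\frac{\cZ_W}{\vt(z)^2}=\Res_{u=0}
\frac{\sigma(z-u)\,\sigma(z-(N-1)u)}{\sigma(z)\,\sigma(z-Nu)}\,
\frac{1+A_2u^2+\cdots}{u\,\sigma(u)^2}=(N-1)\wp(z)+A_2 ,
\]
which is (\ref{ALE}).

For $W$ homogeneous of degree $N=d$ we have $K=1$, and there is again a
single residue:
\begin{equation}
\frac{\cZ_W}{\vt(z)^d}=\Res_{u=0}\frac{\sigma((d-1)u)}{\sigma(u)^{d+1}}
\exp\Bigl[\sum_{j\geq2}\frac{d^j-d}{j!}(-u)^j\wp^{(j-2)}(z)\Bigr]
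\frac{1+A_2u^2+\cdots}{u}.
\end{equation}
Using $\wp''=6\wp^2-30G_4$ and $\wp'=-\vt(2z)/\vt(z)^4$, we obtain for the
quartic ($d=M=4$) and the quintic ($d=M=5$)
\begin{align}
\cZ_{\rm quartic}&=\vt(z)^4\bigl[243\,\wp^2+18A_2\,\wp+3A_4-1002\,G_4\bigr],
\label{quartic}\\
\cZ_{\rm quintic}&=\frac{\theta_1(\tau,2z)}{2\theta_1(\tau,z)}
\Bigl[\frac{4096}{12}\,\phi_{0,1}
+160\,\frac{\theta_1(\tau,z)^2}{\eta^6}\,\hH^{(5)}\Bigr].
\label{quintic}
\end{align}
Thus the forms $\hH^{(4)}$ and $\hH^{(5)}$ of the $A_3$ and $A_4$ surface
singularities reappear in dimensions four and five.

\subsection{Lattice Sum and the Form of Weight Two}

The lattice sum (\ref{Flattice}) can be written as
$F(z/N)=N\sum_{\la\in N\La}\rho^{(\ka)}(\la,z)/(z+\la)$. By (\ref{flow})
and (\ref{rho}),
\[
T^{(d-1)}_\la\Bigl[L(z)\,\frac{e^{-\pi\ka z^2/\tau_2}}{z}\Bigr]
=L_\la(z)\,\frac{\rho^{(\ka)}(\la,z)}{z+\la}.
\]
The orbifold sum therefore unfolds to
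\begin{equation}
\cZ_W=\vt(z)\sum_{\la\in\La}L_\la(z)\,\frac{\rho^{(\ka)}(\la,z)}{z+\la}.
\label{lattice}
\end{equation}

Set $E(v):=\vt'(v)/\vt(v)+2\pi i\,{\rm Im}\,v/\tau_2$ for $v\notin\La$, and
$E(v):=0$ for $v\in\La$. If $r_i\la\in\La$, the $i$-th factor of
(\ref{Lla}) is $(r_i^{-1}-1)+O(z^2)$. Otherwise it is
$-1+zE(r_i\la)+O(z^2)$. Hence
\[
L_\la(z)=\chi_\la\Bigl(1-z\sum_iE(r_i\la)+O(z^2)\Bigr),\qquad
\chi_\la:=\prod_i\bigl(r_i^{-1}\delta_{r_i\la\in\La}-1\bigr).
\]
The term $\la=0$ of (\ref{lattice}) is
$\mu\,[1+(\ka\widehat G_2-\frac d2G_2)z^2+\cdots]$. Adding the other terms,
we get
\[
e^{\frac d2G_2z^2}\cZ_W=\mu+4\pi^2\hH_W(\tau)\,z^2+O(z^4),
\]
where the weight 2 form $\hH_W$ is
\begin{equation}
4\pi^2\hH_W=\mu\ka\,\widehat G_2-\sum_{\la\neq0}\chi_\la\,
\frac{e^{-\pi\ka|\la|^2/\tau_2}}{\la^2}
\Bigl\{1+\frac{2\pi\ka}{\tau_2}|\la|^2+\la\sum_iE(r_i\la)\Bigr\}.
\label{HW}
\end{equation}

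For odd $d$, the genus $\cZ_W$ vanishes at the three half periods by
(\ref{half}). Consequently, $\cZ_W\,\vt(z)/\vt(2z)$ is an entire elliptic
function when $d=3$. Likewise, $\cZ_W/\vt(z)^2$ for $d=2$ and
$\cZ_W/(\vt(z)\vt(2z))$ for $d=5$ are even elliptic functions whose only
pole is a double pole at $0$. Matching the expansions at $z=0$ gives, for
every $W$,
\begin{equation}
\cZ_W=\begin{cases}
\dfrac{\mu}{12}\phi_{0,1}+\dfrac{\theta_1(\tau,z)^2}{\eta^6}\hH_W
&(d=2),\\[3mm]
\dfrac\mu2\,\dfrac{\theta_1(\tau,2z)}{\theta_1(\tau,z)}&(d=3),\\[3mm]
\dfrac{\theta_1(\tau,2z)}{2\theta_1(\tau,z)}
\Bigl[\dfrac{\mu}{12}\phi_{0,1}+\dfrac{\theta_1(\tau,z)^2}{\eta^6}\hH_W\Bigr]
&(d=5).
\end{cases}
\label{lowd}
\end{equation}
The middle line is statement (b).

We shall also need the limit $\tau_2\to\infty$. Suppose that $ar_i$ has
fractional part $s\neq0$. By the product formula for $\theta_1$, the $i$-th
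factor of $L_{a\tau}$ is $-y^{1/2-s}(1+O(q^{1/N}))$. If $s=0$, it is the
corresponding factor of (\ref{LG}). Thus
\begin{equation}
L_{a\tau}=O(q^0),\qquad
L_{\pm\tau}=(-1)^{d+1}y^{\pm(\frac{d-1}2-\ka)}+O(q^{1/N}).
\label{twisted}
\end{equation}
In particular, every $L_\la$ stays bounded for real $z$. For such $z$ we
have $|\rho^{(\ka)}(\la,z)|=e^{-\pi\ka|z+\la|^2/\tau_2}$, so only the terms
with $a=0$ survive in (\ref{lattice}).

Let $\alpha=1+\ka+t/N$, taken with multiplicity $h(t)$, run over the $\mu$
spectral numbers of $W$. Then
$L_b\to\sum_\alpha y^{\alpha-\frac{d+1}2}e(b\alpha)$. For non-integer $z$,
the symmetric sum $\sum_be(b\alpha)/(z+b)$ equals
$\pi y^{1/2-\{\alpha\}}/\sin\pi z$ if $\alpha\notin\bz$, and $\pi\cot\pi z$
otherwise. Removing the Gaussian factor by Abel summation, we conclude that
\begin{equation}
\lim_{\tau_2\to\infty}\cZ_W=\frac12\,y^{-d/2}\sum_\alpha
\bigl(y^{\lfloor\alpha\rfloor}+y^{\lceil\alpha\rceil-1}\bigr).
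\label{chiy}
\end{equation}
Since this limit is finite, $\cZ_W$ is a weak Jacobi form whenever it is
holomorphic in $\tau$.

This gives an independent check of the residue computations. For the
quartic, $A_2\to\pi^2$, $A_4\to19\pi^4/45$ and $G_4\to\pi^4/45$, so
(\ref{quartic}) tends to $36y+171+36y^{-1}$. There are $21$ spectral
numbers below $2$ and $30$ equal to $2$, and indeed $21+\frac{30}2=36$. For
the quintic, $\hH^{(5)}\to\frac13$, so the coefficient of $y^{-3/2}$ in
(\ref{quintic}) tends to $\frac{4096}{24}-\frac{80}3=144$. The spectrum
gives $84+\frac{120}2=144$.

\section{Holomorphic Anomaly and Self-mirror Singularities}

\subsection{The Shadow}

For $p\in\bz$ put $\Phi_p(\tau,z):=\cP[\Theta_{p,M}(\tau,2u)](z)$. This
function is holomorphic, depends on $p$ modulo $2M$, and satisfies
$\Phi_{-p}(z)=\Phi_p(-z)$. The operator $\cP$ commutes with
$\partial_{\bar\tau}$, so (\ref{anomalyf}) gives
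\begin{equation}
\frac{4\sqrt{\tau_2}\,\eta^3}{\theta_1(\tau,z)}\,\partial_{\bar\tau}\cZ_W
=\frac1{\sqrt M}\sum_{p\in\bz}p\,\bar q^{\,p^2/4M}\,\Phi_p(z)
=\frac1{\sqrt M}\sum_{p=1}^{M-1}\overline{S_{p,M}}\,
\bigl[\Phi_p(z)-\Phi_p(-z)\bigr].
\label{shadow}
\end{equation}
The right side is holomorphic in $\tau$ and $\bar\tau$ separately, so these
may be treated as independent variables. The functions
$S_{1,M},\dots,S_{M-1,M}$ have distinct leading powers and are therefore
linearly independent. As $\Phi_0$ and $\Phi_M$ are automatically even, we
obtain
\begin{equation}
\partial_{\bar\tau}\cZ_W=0\quad\Longleftrightarrow\quad
\Phi_p(\tau,z)\ \text{is even in $z$ for all $p$.}
\label{criterion}
\end{equation}

To expand $\Phi_p$, note that by (\ref{flow})
\[
L(z)\,\Theta_{p,M}(\tau,2z/N)
=q^{p^2/4M}\sum_{j\in\bz}T^{(d-1)}_{Nj\tau}\bigl[L(z)\,y^{p/N}\bigr].
\]
The sum over $j$ combines with the sum over $a\bmod N$ in $\cP$. The
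average over $b\bmod N$ is the projection $\Pi$ onto the powers $y^J$ with
$J\in\bz+\frac{d-1}2$. Using (\ref{flow}) once more,
\begin{equation}
\Phi_p=\sum_{a\in\bz}q^{(p+2Ka)^2/4M}\;
\Pi\bigl[y^{(p+2Ka)/N}L_{a\tau}(z)\bigr].
\label{Phi}
\end{equation}

Let $|p|\leq K$. Then $(p+2Ka)^2\geq p^2$, with equality only for $a=0$ or
for $(p,a)=(\pm K,\mp1)$. From (\ref{LG}) and (\ref{twisted}), the leading
term is
\begin{align}
\lim_{q\to0}q^{-p^2/4M}\Phi_p
&=\sum_{j\in\bz}h(jN-K-p)\,y^{j-\frac{d-1}2}\nonumber\\
&\qquad+(-1)^{d+1}\Bigl(\delta_{p,K}\,y^{-\frac{d-1}2}
+\delta_{p,-K}\,y^{\frac{d-1}2}\Bigr).
\label{leading}
\end{align}

\subsection{Even Dimensions}

By (\ref{Poincare}), the coefficient of $y^{(d-1)/2}$ in (\ref{leading}) is
\[
h(p-K)+(-1)^{d+1}\delta_{p,-K}=\delta_{p,K}+(-1)^{d+1}\delta_{p,-K}.
\]
For $0<\ka_0\leq\ka$, consider the coefficient of
$(q\bar q)^{\ka_0/4}y^{(d-1)/2}$ in (\ref{shadow}). Only those $p$ with
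$p^2/4M=\ka_0/4$ contribute, and they satisfy $|p|\leq K$. The coefficient
is therefore
\begin{equation}
\begin{cases}\bigl(1+(-1)^d\bigr)\sqrt\ka&(\ka_0=\ka),\\
0&(\ka_0<\ka).\end{cases}
\end{equation}
For even $d$ the first value is non-zero, so $\cZ_W$ is not holomorphic.
For a finite sum of genera, let $\ka_0$ be the smallest $\ka$ that occurs.
Every summand then contributes a non-negative amount, and at least one
contributes a positive amount. This proves (a).

\subsection{Odd Dimensions}

Let $d$ be odd. We first reduce (\ref{criterion}) to a finite test:
\begin{equation}
\partial_{\bar\tau}\cZ_W=0\quad\Longleftrightarrow\quad
\begin{array}{l}\text{the coefficient of $q^\nu$ in $\Phi_p$ is even in $z$}\\
\text{for all $0<p<M$ and all $\nu\leq(2d-7)/24$.}\end{array}
\label{finite}
\end{equation}
By (\ref{twisted}) and (\ref{Phi}), this involves finitely many terms in
finitely many twisted sectors. For $d=3$ the condition is empty, in
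agreement with (b).

Only sufficiency needs proof. Assume that the right side holds, but that
the functions $\Psi_p:=\Phi_p(z)-\Phi_p(-z)$, $p\in\bz_{2M}$, are not all
zero. Applying (\ref{residue}) to $f=\Theta_{p,M}(\tau,2u)$ shows that
$(\Psi_p)$ has weight $\frac12$ and index $\frac{d-1}2$, and transforms by
the same unitary matrices as $(\Theta_{p,M})$.

A non-zero $\Psi_p$ has $d-1$ zeros modulo $\La$. By (\ref{half}), three of
them are at the half periods. So the first non-vanishing Taylor coefficient
$g(\tau)z^j$ of the vector $(\Psi_p)$ has $j\leq d-4$.

The vector $g$ is modular of weight $j+\frac12$. Hence
$\|g/\eta^{2j+1}\|^2$ is subharmonic and $SL(2,\bz)$-invariant. It tends to
zero at the cusp, because all exponents in $g$ exceed
$(2d-7)/24\geq(2j+1)/24$. The maximum principle forces $g=0$. This
contradiction proves (\ref{finite}).

\medskip
Next we extract a condition on the chiral ring alone. Compare the terms $j$
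and $d-1-j$ in (\ref{leading}) and use (\ref{Poincare}). Holomorphy
requires
\begin{equation}
h(jN-K-p)=h(jN-K+p)\qquad(1\leq j\leq d-2,\quad0\leq p\leq K).
\label{window}
\end{equation}
For $d\geq5$ this fails with $j=1$ in each of the following cases.
\begin{itemize}
\item If $K>N$, take $p=K-N$. The left side is $0$ and the right side is
$h(0)=1$.
\item If $K=N$, then (\ref{window}) gives $h(p)=0$ for $0<p\leq N$. The
chiral ring is generated in degrees below $N$, so it is just $\bc$. Its top
degree $(d-3)N$ must then vanish, which is false.
\item If all $w_i=1$ and $K<N$, then $N\geq4$ and $h$ has generating
function $(1+\xi+\dots+\xi^{N-2})^{d+1}$. These coefficients increase
strictly up to the middle degree, as one sees by induction on the number of
factors, starting from two. The middle degree is
$\frac{d-1}2N-K\geq2N-K$, so $h(N-K-1)<h(N-K+1)$.
\end{itemize}
This proves (c).

\subsection{Singularities without Anomaly}

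One might now expect $d=3$ to be the only exception, but it is not.
Consider $W=\sum_{i=0}^dx_i^{n_i}$ with $n_i\geq2$ and
\begin{equation}
\sum_i\frac1{n_i}-\prod_i\frac1{n_i}=1 .
\label{Giuga}
\end{equation}
Such sequences are examples of Giuga sequences \cite{BBBG}. Put
$N=\prod_in_i$. Then (\ref{Giuga}) says $\sum_iN/n_i-N=1$. So $K=1$ and
$M=N$, and the $n_i$ are pairwise coprime.

Solutions exist for every $d\geq2$. Let $n_0,\dots,n_{d-1}$ be the first
terms $2,3,7,43,\dots$ of Sylvester's sequence, and let $P$ be their
product. Their reciprocals add up to $1-1/P$, so $n_d=P-1$ solves
(\ref{Giuga}). For $d=2$ this is $E_8=(2,3,5)$. For $d=5$ it is
$(2,3,7,43,1807,3263441)$, and another solution is $(2,3,11,23,31,47057)$.

We decompose the factor of $L_{a\tau}$ with exponent $n$ according to its
$U(1)$ charge. Put $v=(z+a\tau)/n$ and assume $0<{\rm Im}\,v<\tau_2$.
Kronecker's identity (\ref{Kron}) gives
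\[
y^{-a/n}\,\frac{\vt(z-v)}{\vt(v)}
=-2\pi i\,\vt(z)\sum_{c\in\bz}\frac{y^{(c-a)/n}q^{ac/n}}{1-y^{-1}q^c}
=\sum_{c\bmod n}C^{(n)}_{a,c}(z),
\]
where $C^{(n)}_{a,c}$ is the sum over the class of $c$ modulo $n$. A second
use of (\ref{Kron}), now with modulus $n\tau$, sums each class. Writing
$\vt_n$ for $\vt$ with modulus $n\tau$,
\begin{equation}
C^{(n)}_{a,c}(z)=y^{(c-a)/n}q^{ac/n}\,
\frac{\vt(z)\,\vt_n((a+c)\tau)}{\vt_n(a\tau+z)\,\vt_n(c\tau-z)} .
\end{equation}
The decomposition extends to all $z$ by analytic continuation. This is the
known product form of the $\cN=2$ minimal characters \cite{Ma}. It shows
that, for all integers $a$ and $c$,
\begin{equation}
C^{(n)}_{a,c}(z+1)=-e\Bigl(\frac{c-a}n\Bigr)C^{(n)}_{a,c}(z),\qquad
C^{(n)}_{a,c}(-z)=-C^{(n)}_{c,a}(z).
\label{Csym}
\end{equation}

Insert $L_{a\tau}=\prod_i\sum_{c_i}C^{(n_i)}_{a,c_i}$ into (\ref{Phi}). The
projection $\Pi$ keeps the terms for which
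\[
\frac{p+2a}{N}+\sum_i\frac{c_i-a}{n_i}\in\bz .
\]
By (\ref{Giuga}) we have $1/N\equiv\sum_i1/n_i$ modulo $1$, so the
condition becomes $\sum_i(p+a+c_i)/n_i\in\bz$. As the $n_i$ are pairwise
coprime, this forces $c_i\equiv-p-a$ modulo $n_i$ for each $i$. All the
$c_i$ are thus represented by the single integer $c=-p-a$, and
$p+2a=a-c$. We find
\begin{equation}
\Phi_p(z)=\sum_{\substack{a,c\in\bz\\a+c=-p}}
q^{(a-c)^2/4N}\,y^{(a-c)/N}\prod_{i=0}^dC^{(n_i)}_{a,c}(z).
\end{equation}
Exchanging $a$ with $c$ and using (\ref{Csym}), we obtain
\begin{equation}
\Phi_p(-z)=(-1)^{d+1}\,\Phi_p(z).
\label{selfmirror}
\end{equation}
For odd $d$, every $\Phi_p$ is therefore even. By (\ref{criterion}) and
(\ref{chiy}), $\cZ_W$ is a holomorphic weak Jacobi form of weight $0$ and
index $d/2$. It is non-zero because $\cZ_W(\tau,0)=\mu=\prod_i(n_i-1)$.
This proves (d).

\medskip
We close with three comments.

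\begin{description}
\item[1.] The exchange $a\leftrightarrow c$ is the mirror map of the
minimal models \cite{GP}. The self-duality of Brieskorn--Pham singularities
with coprime exponents is discussed in \cite{Ka}, and mirror symmetry of the
continuum contributions in \cite{AT}. The additional condition $K=1$ makes
the momentum of the Liouville circle change sign under the same exchange.
In odd dimensions this forces the contributions of $p$ and $-p$ to the
anomaly to cancel.

\item[2.] For $d=5$ and exponents obeying (\ref{Giuga}), $\hH_W$ is a
holomorphic modular form of weight 2 for $SL(2,\bz)$, and so it vanishes.
Formula (\ref{lowd}) becomes
\[
\cZ_W=\frac{\mu}{24}\,\frac{\theta_1(\tau,2z)}{\theta_1(\tau,z)}\,
\phi_{0,1}(\tau,z).
\]
No spectral number is an integer, since the exponents are coprime.
Comparison with (\ref{chiy}) then yields a purely arithmetic statement:
exactly $\mu/24$ of the $\mu$ sums $\sum_il_i/n_i$ with $0<l_i<n_i$ are
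less than $2$.

\item[3.] For odd $d\geq5$, the test (\ref{finite}) decides each given
singularity. We have not found a closed list of all the weight systems that
pass it, and we do not claim that (\ref{Giuga}) exhausts them.
\end{description}

\appendix
\section{Conventions and Quoted Formulas}

Our theta functions are those of \cite{Su}, and $\tau_2={\rm Im}\,\tau$. We
have
\[
\vt(z)=\frac{\sin\pi z}{\pi}\prod_{j\geq1}
\frac{(1-yq^j)(1-y^{-1}q^j)}{(1-q^j)^2}.
\]
This function has weight $-1$ and index $\frac12$, and
\begin{equation}
\vt(z+\la)=(-1)^{a+b}q^{-a^2/2}y^{-a}\vt(z).
\label{quasi}
\end{equation}
With $G_2=\frac{\pi^2}3E_2$, $\widehat G_2=G_2-\pi/\tau_2$ and
$G_4=\sum_{\la\neq0}\la^{-4}$,
\[
\sigma(z)=e^{G_2z^2/2}\vt(z)=z\,e^{-G_4z^4/4+\cdots},\qquad
\phi_{0,1}=12\,\wp(z)\,\vt(z)^2 .
\]
Kronecker's identity reads
\begin{equation}
\sum_{j\in\bz}\frac{e(jv)}{1-e(x)q^j}
=\frac i{2\pi}\,\frac{\vt(v+x)}{\vt(v)\,\vt(x)}
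\qquad(0<{\rm Im}\,v<\tau_2).
\label{Kron}
\end{equation}

A non-zero entire function $g$ invariant under all $T^{(n)}_\la$ has $n$
zeros modulo $\La$. Evaluating $g=T^{(n)}_\la g$ at $-\la/2$ gives
$g(-\la/2)=(-1)^{n(a+b+ab)}g(\la/2)$. Therefore
\begin{equation}
g(-z)=(-1)^{n+1}g(z)\quad\Longrightarrow\quad
g(\la/2)=0\ \text{ for }\la\notin2\La .
\label{half}
\end{equation}

Set
\[
\Theta_{p,M}(\tau,2u)=\sum_{\nu\equiv p\,(2M)}q^{\nu^2/4M}e(\nu u),\qquad
S_{p,M}=\sum_{\nu\equiv p\,(2M)}\nu\,q^{\nu^2/4M}.
\]
The completed Appell--Lerch sum is
\begin{align*}
\hf^{(M)}(\tau,u)&=\sum_{j\in\bz}\frac{q^{Mj^2}e(2Mju)}{1-e(u)q^j}\\
&\quad-\frac12\sum_{\nu\in\bz}\Bigl[{\rm sgn}(\nu+0)
-{\rm Erf}\Bigl(\nu\sqrt{\pi\tau_2/M}\Bigr)\Bigr]
q^{-\nu^2/4M}\,\Theta_{\nu,M}(\tau,2u).
\end{align*}
It is odd and meromorphic in $u$, with simple poles on $\La$, and it has
weight $1$ and index $M$ \cite{Zw}. Differentiation gives
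\begin{equation}
\partial_{\bar\tau}\hf^{(M)}=\frac{i}{4\sqrt{M\tau_2}}
\sum_{p\in\bz}p\,\bar q^{\,p^2/4M}\,\Theta_{p,M}(\tau,2u).
\label{anomalyf}
\end{equation}
The lattice sum proved in \cite{ESP} is
\begin{equation}
F(u)=\sum_{\la\in\La}\frac{\rho^{(M)}(\la,u)}{u+\la},
\label{Flattice}
\end{equation}
where
\begin{equation}
\rho^{(\ka)}(\la,z):=e^{-\frac{\pi\ka}{\tau_2}(|\la|^2+2\bar\la z+z^2)}
=q^{\ka a^2}y^{2\ka a}e(\ka ab)\,e^{-\frac{\pi\ka}{\tau_2}(z+\la)^2}.
\label{rho}
\end{equation}
Finally, the form appearing in (\ref{ALE}) is \cite{ESN4,Su}
\begin{equation}
4\pi^2\hH^{(M)}=M\widehat G_2-\sum_{\la\neq0}
\frac{e^{-\pi M|\la|^2/\tau_2}}{\la^2}
\Bigl(1+\frac{2\pi M}{\tau_2}|\la|^2\Bigr).
\label{HN}
\end{equation}

\begin{thebibliography}{99}
\bibitem{Zw} S.~Zwegers, \emph{Mock theta functions}, thesis, Utrecht
(2002), arXiv:0807.4834.
\bibitem{Tr} J.~Troost, \emph{The non-compact elliptic genus: mock or
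modular}, arXiv:1004.3649.
\bibitem{ESNH} T.~Eguchi and Y.~Sugawara, \emph{Non-holomorphic modular
forms and $SL(2,R)/U(1)$ superconformal field theory}, arXiv:1012.5721.
\bibitem{ESP} T.~Eguchi and Y.~Sugawara, \emph{Compact formulas for the
completed mock modular forms}, arXiv:1407.7721.
\bibitem{Su} Y.~Sugawara, \emph{Non-compact SCFT and mock modular forms},
arXiv:2004.05742.
\bibitem{ESN4} T.~Eguchi and Y.~Sugawara, \emph{Duality in $\cN=4$
Liouville theory and moonshine phenomena}, arXiv:1603.02903.
\bibitem{CH} M.~Cheng and S.~Harrison, \emph{Umbral moonshine and K3
surfaces}, arXiv:1406.0619.
\bibitem{HMN} J.~Harvey, S.~Murthy and C.~Nazaroglu, \emph{ADE double
scaled little string theories, mock modular forms and umbral moonshine},
arXiv:1410.6174.
\bibitem{ESBH} T.~Eguchi and Y.~Sugawara, \emph{$SL(2;R)/U(1)$ supercoset
and elliptic genera of non-compact Calabi--Yau manifolds}, hep-th/0403193.
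\bibitem{Zh} J.~Zhou, \emph{On equivariant elliptic genera of toric
Calabi--Yau 3-folds}, arXiv:1510.08528.
\bibitem{AT} S.~Ashok and J.~Troost, \emph{Elliptic genera of non-compact
Gepner models and mirror symmetry}, arXiv:1204.3802.
\bibitem{AT24} S.~Ashok and J.~Troost, \emph{Orbifolded elliptic genera of
non-compact models}, arXiv:2405.08370.
\bibitem{OV} H.~Ooguri and C.~Vafa, Nucl.\ Phys.\ B463 (1996) 55,
hep-th/9511164.
\bibitem{GKP} A.~Giveon, D.~Kutasov and O.~Pelc, JHEP 9910 (1999) 035,
hep-th/9907178.
\bibitem{MO} J.~Milnor and P.~Orlik, \emph{Isolated singularities defined
by weighted homogeneous polynomials}, Topology 9 (1970) 385.
\bibitem{Wi} E.~Witten, \emph{On the Landau--Ginzburg description of $N=2$
minimal models}, hep-th/9304026.
\bibitem{KYY} T.~Kawai, Y.~Yamada and S.-K.~Yang, \emph{Elliptic genera and
$N=2$ superconformal field theory}, hep-th/9306096.
\bibitem{KM} T.~Kawai and K.~Mohri, \emph{Geometry of $(0,2)$
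Landau--Ginzburg orbifolds}, hep-th/9402148.
\bibitem{MZ} X.~Ma and J.~Zhou, \emph{Elliptic genera of complete
intersections}, math/0411081.
\bibitem{BEHT} F.~Benini, R.~Eager, K.~Hori and Y.~Tachikawa,
\emph{Elliptic genera of two-dimensional $N=2$ gauge theories with rank-one
gauge groups}, arXiv:1305.0533.
\bibitem{BBBG} D.~Borwein, J.~Borwein, P.~Borwein and R.~Girgensohn,
\emph{Giuga's conjecture on primality}, Amer.\ Math.\ Monthly 103 (1996) 40.
\bibitem{Ma} Y.~Matsuo, Prog.\ Theor.\ Phys.\ 77 (1987) 793.
\bibitem{GP} B.~Greene and R.~Plesser, \emph{Duality in Calabi--Yau moduli
space}, Nucl.\ Phys.\ B338 (1990) 15.
\bibitem{Ka} R.~Kaufmann, \emph{Singularities with symmetries, orbifold
Frobenius algebras and mirror symmetry}, math/0312417.
\end{thebibliography}

\end{document}
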